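\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Restricted invertibility in Schatten classes and unitary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Let $T$ be a linear operator on the space of real or complex $N\times N$ matrices, equipped with any unitarily invariant norm. We prove that the compression of $T$ to a randomly rotated $k\times k$ corner lies, on average, within $C\sqrt{k/N}\,\|T\|$ of a multiple of the identity. The constant is absolute and the order is sharp. Consequently, the identity of the Schatten class $\Sc_p^k$ factors through every bounded operator on $\Sc_p^N$ with large diagonal, with almost optimal constant and with $k$ proportional to $N$. This is a non-commutative counterpart of the restricted invertibility theorem of J.~Bourgain and L.~Tzafriri. It provides, for matrix spaces, the linear dimension dependence in the factorization problem discussed by R.~Lechner, and it makes linear the finite-dimensional step in G.~Blower's theorem that $B(\ell_2)$ is primary.
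\end{abstract}

\section{Introduction and main results}

A unitarily invariant norm measures a matrix by a symmetric norm of its singular values. The $\ell_p$-norms lead to the Schatten classes $\Sc_p^N$, among them the trace class ($p=1$) and the matrix algebra with its operator norm ($p=\infty$). A recurring question in the local theory of Banach spaces is which structural theorems for $\ell_p^N$ survive in these spaces. One obstacle has been known since the work of Gordon and Lewis \cite{GL}: for $p\ne2$, the spaces $\Sc_p^N$ have no uniformly unconditional bases, so arguments that select arbitrary sets of coordinates are not available.

The restricted invertibility theorem of Bourgain and Tzafriri \cite{BT} is proved by such a selection. It states that if $T$ acts on $\ell_p^N$, has norm at most $\Gamma$, and has ones on the diagonal, then there is a set $\sigma$ of coordinates with
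\begin{equation}\label{eq:BT}
|\sigma|\ge c(p,\Gamma)\,N\qquad\text{and}\qquad \|R_\sigma(T-\id)R_\sigma\|<\tfrac12,
\end{equation}
where $R_\sigma$ is the coordinate projection. The Hilbert space case has been refined many times, for instance by Spielman and Srivastava \cite{SS} and by Naor and Youssef \cite{NY}. Schatten norms occur in \cite{NY} and in a paving theorem of Schechtman \cite{Sch}, but there they measure a single matrix. Our subject is operators acting \emph{on} the space of matrices.

Estimates like \eqref{eq:BT} are used to factor the identity. We say that the identity of $X$ \emph{factors through} $T\colon Y\to Y$ \emph{with constant} $K$ if $\id_X=QTJ$ for operators $J\colon X\to Y$ and $Q\colon Y\to X$ with $\|Q\|\,\|J\|\le K$. Bourgain's localization method \cite{Bo} reduces the primarity of many Banach spaces to finite-dimensional factorizations through $T$ or $\id-T$; see also M\"uller \cite{Mu}. For matrix algebras this was carried out by Blower \cite{Bl}, by means of Ramsey theory. Related qualitative results on Schatten classes and their direct sums can be found in \cite{AK,Ar,HSY,Wa}.

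The quantitative problem was put forward by Lechner \cite[Question 1.1]{Le}. Given a sequence of spaces $X_N$ with bases, how large must $N$ be so that the identity of $X_k$ factors, with constant $(1+\eta)/\delta$, through every operator on $X_N$ of norm at most $\Gamma$ whose diagonal entries have modulus at least $\delta$? He states the question for unconditional bases, includes Blower's theorem among the known estimates, and singles out a linear relation between $N$ and $k$ as the goal. This goal is reached for $\ell_p^N$ by \eqref{eq:BT}. For dyadic Hardy spaces, he obtained a polynomial relation between the dimensions by replacing combinatorics with random block bases. For Schatten classes with $p\neq2$, we know of no earlier linear estimate.

In this paper, we prove the linear estimate for all Schatten classes. It comes from a theorem that holds for all unitarily invariant norms with one constant. Let $\K\in\{\R,\C\}$, let $\tau$ be a symmetric norm on $\R^N$, and for $k\le N$ let $\Sc_\tau^k$ be the space $\K^{k\times k}$ with the norm induced by $\tau$ (see Section \ref{sec:notation}). A \emph{$k$-frame} is a matrix $U\in\K^{N\times k}$ with $U^*U=I_k$. For a $\K$-linear operator $T$ on $\Sc_\tau^N$ and $k$-frames $U,V$, we put
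\[
\lambda(T):=\frac{\tr T}{N^2},\qquad T_{U,V}(A):=U^*\,T(UAV^*)\,V\qquad(A\in\Sc_\tau^k).
\]
Thus $\lambda(T)$ is the mean of the $N^2$ eigenvalues of $T$, and $T_{U,V}$ is the compression of $T$ to an isometric, $1$-complemented copy of $\Sc_\tau^k$. Our main result reads as follows.

\begin{thmalpha}\label{thm:A}
There is an absolute constant $C\in[1,\infty)$ such that, for all $1\le k\le N$, every symmetric norm $\tau$, and every operator $T$ on $\Sc_\tau^N$,
\[
\E\,\big\|T_{U,V}-\lambda(T)\id\colon \Sc_\tau^k\to\Sc_\tau^k\big\|\le C\sqrt{\frac kN}\;\|T\|,
\]
where $U,V$ are independent, uniformly distributed $k$-frames. For every $\tau$, the order $\sqrt{k/N}$ is attained whenever $N$ is even and $k\ge2$.
\end{thmalpha}

Rotating the corner is essential, since submatrices may only give $k$ of order $\log N$ (Remark \ref{rmk:sub}). The next theorem lists the consequences for operators with large trace.

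\begin{thmalpha}\label{thm:B}
There is an absolute constant $c\in(0,1)$ such that the following holds for every symmetric norm $\tau$, every operator $T$ on $\Sc_\tau^N$, and every $\eta\in(0,1]$.
\begin{enumerate}
\item If $\lambda(T)\ne0$ and $k\le c\,\eta^2\big(|\lambda(T)|/\|T\|\big)^2N$, then the identity of $\Sc_\tau^k$ factors through $T$ with constant $(1+\eta)/|\lambda(T)|$.
\item If $k\le c\,\eta^2(1+\|T\|)^{-2}N$, then the identity of $\Sc_\tau^k$ factors through $T$ or through $\id-T$ with constant $2(1+\eta)$.
\item If $E\subset\Sc_\tau^N$ is $K$-complemented, $\dim E\ge\alpha N^2$, and $k\le c\,(\alpha/K)^2N$, then $E$ contains a subspace that is $(2K/\alpha)$-isomorphic to $\Sc_\tau^k$ and $(2K/\alpha)$-complemented in $\Sc_\tau^N$.
\end{enumerate}
\end{thmalpha}

A large diagonal does not force a large trace, because its entries may have different signs. These signs cannot simply be removed, as the matrix units $e_{ij}$ are not unconditional. The first part of the following theorem nevertheless gives the factorization in exactly the form asked for in \cite{Le}.

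\begin{thmalpha}\label{thm:C}
Let $0<\delta\le\Gamma$ and $\eta\in(0,1]$. Let $T$ be an operator on $\Sc_\tau^N$ with $\|T\|\le\Gamma$, and assume that the numbers $m_{ij}:=(Te_{ij})_{ij}$ satisfy $|m_{ij}|\ge\delta$ for all $i,j$.
\begin{enumerate}
\item If $\Sc_\tau^N=\Sc_p^N$ with $1\le p\le\infty$, then the identity of $\Sc_p^k$ factors through $T$ with constant $(1+\eta)/\delta$ for all $k\le c_1N$, where $c_1>0$ depends only on $p$, $\eta$, and $\Gamma/\delta$.
\item For arbitrary $\tau$, the identity of $\Sc_\tau^k$ factors through $T$ with constant $(1+\eta)\Gamma/\delta^2$ for all $k\le c\,\eta^2(\delta/\Gamma)^4N$, where $c$ is the constant from Theorem \ref{thm:B}.
\end{enumerate}
\end{thmalpha}

The operator $\delta\id$ shows that the constant in the first part cannot be smaller than $1/\delta$ and that $k$ cannot exceed $N$. We do not claim that the proportions in Theorems \ref{thm:B} and \ref{thm:C} depend optimally on the remaining parameters.

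The difficulty in Theorem \ref{thm:A} is that a net in the unit ball of $\Sc_\tau^k$ has cardinality exponential in $k^2$, while the concentration available for a general norm is only exponential in $N$. A union bound based on these two facts stops at $k\approx\sqrt N$. Our proof is built from
\begin{itemize}
\item Gaussian decoupling, which replaces the two frames by four independent Gaussian matrices,
\item a comparison inequality of Chevet type for orbits of the orthogonal or unitary group, which removes the singular vectors from the supremum and is the main new tool,
\item a net argument for the remaining $2k$ singular values, and
\item for Theorem \ref{thm:C}, a clustering of the rows of a Schur multiplier.
\end{itemize}

Section \ref{sec:prelim} fixes the notation and contains the Gaussian lemmas. Section \ref{sec:corner} gives the proof of Theorem \ref{thm:A}, first for independent Gaussian matrices and then for frames. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:factor}.

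\section{Preliminaries and Gaussian tools}\label{sec:prelim}

\subsection{Notation and unitary ideals}\label{sec:notation}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. The singular values of a matrix $X$ are $s_1(X)\ge s_2(X)\ge\dots$, and $|X|:=(X^*X)^{1/2}$. The Schatten $p$-norm is denoted by $\|X\|_p$, so that $\|X\|_\infty$ is the operator norm. We regard each matrix space as a real Euclidean space with inner product $\langle X,Y\rangle:=\Rea\tr(Y^*X)$. Then
\begin{equation}\label{eq:dual}
\|M\|_2\le\|M\|_1=\max\{\langle H,M\rangle:\|H\|_\infty\le1\}.
\end{equation}
The symbol $\mathcal U_k$ stands for the orthogonal group of $\R^k$ if $\K=\R$ and for the unitary group of $\C^k$ if $\K=\C$.

A norm $\tau$ on $\R^N$ is \emph{symmetric} if it is invariant under permutations and changes of signs. We normalize it by $\tau(e_1)=1$. For a matrix $X$ with at most $N$ rows and columns, we put $\|X\|_\tau:=\tau(s_1(X),s_2(X),\dots)$, adding zeros if necessary. This is a norm, and
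\begin{equation}\label{eq:ideal}
\|HXH'\|_\tau\le\|H\|_\infty\|X\|_\tau\|H'\|_\infty,\qquad \|X\|_\infty\le\|X\|_\tau,
\end{equation}
with equality in the second estimate if $X$ has rank one \cite[Chapter IV]{Bh}. For operators on $\Sc_\tau^N$ or $\Sc_\tau^k$, the symbol $\|\cdot\|$ denotes the operator norm.

We shall use the inequality of Araki and Yamagami \cite{AY}: for square matrices $M,M'$,
\begin{equation}\label{eq:AY}
\big\|\,|M|-|M'|\,\big\|_2\le\sqrt2\,\|M-M'\|_2.
\end{equation}
It extends to $N\times k$ matrices with $k\le N$ by adding zero columns.

\subsection{Gaussian matrices and decoupling}

Let $d:=\dim_\R\K$. A \emph{Gaussian matrix} is a standard Gaussian vector of the real Euclidean space $\K^{N\times k}$. Its entries satisfy
\begin{equation}\label{eq:cov}
\E\,\overline{G_{al}}\,G_{a'l'}=d\,\delta_{aa'}\delta_{ll'}.
\end{equation}
In the real case $\E\|G\|_\infty\le\sqrt N+\sqrt k$ \cite[Theorem 7.3.1]{Ve}. Splitting into real and imaginary parts gives, in both cases,
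\begin{equation}\label{eq:gnorm}
\E\|G\|_\infty\le4\sqrt N\qquad(k\le N).
\end{equation}
We also recall the Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ve}: if two centered Gaussian processes satisfy $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup_tX_t\le\E\sup_tY_t$.

The next two lemmas are well known; for the first one, see \cite{AG}. We include their short proofs.

\begin{lemma}\label{lem:dec}
Let $\Phi$ be an $\R$-bilinear map on $\K^{N\times k}\times\K^{N\times k}$ with values in a finite-dimensional normed space, and let $G,G'$ be independent Gaussian matrices. Then
\[
\E\|\Phi(G,G)-\E\Phi(G,G)\|\le2\,\E\|\Phi(G,G')\|.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, the left-hand side is at most $\E\|\Phi(G,G)-\Phi(G',G')\|$. The matrices $G_\pm:=(G\pm G')/\sqrt2$ are independent Gaussian matrices, and
\[
\Phi(G,G)-\Phi(G',G')=\Phi(G_+,G_-)+\Phi(G_-,G_+).\qedhere
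\]
\end{proof}

\begin{lemma}\label{lem:one}
Let $k\le N$, let $R\in\K^{N\times N}$, and let $G$ be an $N\times k$ Gaussian matrix. Then
\[
\E\,\Big\|\frac{G^*RG}{dN}-\frac{\tr R}{N}\,I_k\Big\|_\infty\le32\sqrt{\frac kN}\;\|R\|_\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\E\,G^*RG=d(\tr R)I_k$. Lemma \ref{lem:dec} therefore bounds the left-hand side by $\frac2N\E\|G^*RG'\|_\infty$. Fix $G'$ and write $RG'=W|RG'|$ with a $k$-frame $W$. Then $G^*W$ is a $k\times k$ Gaussian matrix. Two applications of \eqref{eq:gnorm} give $\E\|G^*RG'\|_\infty\le4\sqrt k\cdot4\sqrt N\,\|R\|_\infty$.
\end{proof}

\subsection{The Gaussian width of an orbit}

The following lemma says that rotating a bounded subset of the trace class from the right increases its Gaussian width only by a constant factor and an additive term of order $\sqrt k$. As in Chevet's inequality \cite{Ch}, we compare the process with a sum of two independent ones. Here the second summand has to depend on both parameters, and \eqref{eq:AY} is what makes this possible.

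\begin{lemma}\label{lem:orbit}
Let $k\le N$, let $\mathcal M\subset\K^{N\times k}$ be a non-empty compact set with $\|M\|_1\le L$ for all $M\in\mathcal M$, and let $G$ be an $N\times k$ Gaussian matrix. Then
\[
\E\sup_{M\in\mathcal M,\;O\in\mathcal U_k}\langle GO,M\rangle\le4\,\E\sup_{M\in\mathcal M}\langle G,M\rangle+6\sqrt k\,L.
\]
\end{lemma}

\begin{proof}
Since $\langle GO,M\rangle=\langle G,MO^*\rangle$, we may work with the process $X_{M,O}:=\langle G,MO\rangle$. Let $H$ be a $k\times k$ Gaussian matrix independent of $G$, and define
\[
Y_{M,O}:=\sqrt2\,(1+\sqrt2)\,\langle G,M\rangle+\sqrt2\,\big\langle H,|M|O\big\rangle.
\]
Take two pairs $(M,O)$ and $(M',O')$, and put $a:=\big\||M|O-|M'|O'\big\|_2$ and $b:=\|M-M'\|_2$. We have $\|MZ\|_2=\big\||M|Z\big\|_2$ for every $Z\in\K^{k\times k}$. Together with \eqref{eq:AY}, this yields
\begin{align*}
\|MO-M'O'\|_2&\le\big\||M|(O-O')\big\|_2+b\\
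&\le a+\big\|(|M'|-|M|)O'\big\|_2+b\;\le\; a+(1+\sqrt2)\,b.
\end{align*}
Hence
\[
\E(X_{M,O}-X_{M',O'})^2\le2a^2+2(1+\sqrt2)^2b^2=\E(Y_{M,O}-Y_{M',O'})^2.
\]
Moreover, $\langle H,|M|O\rangle\le\|H\|_\infty L$ by \eqref{eq:dual}. The Sudakov--Fernique inequality and \eqref{eq:gnorm} now give
\[
\E\sup X_{M,O}\le(2+\sqrt2)\,\E\sup_{M\in\mathcal M}\langle G,M\rangle+4\sqrt2\,\sqrt k\,L.
\]
The expected supremum on the right is non-negative, so the claim follows.
\end{proof}

\section{Compressions to a random corner}\label{sec:corner}

Throughout this section, $1\le k\le N$ and $T$ is an operator on $\Sc_\tau^N$ with $\|T\|\le1$. We write $\lambda:=\lambda(T)$. For $H_1,\dots,H_4\in\K^{N\times k}$, we define an operator on $\Sc_\tau^k$ by
\[
T[H_1,H_2,H_3,H_4](A):=H_3^*\,T(H_1AH_2^*)\,H_4.
\]
It is $\R$-linear in each $H_i$, and $T_{U,V}=T[U,V,U,V]$. By \eqref{eq:ideal},
\begin{equation}\label{eq:multi}
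\big\|T[H_1,H_2,H_3,H_4]\big\|\le\prod_{i=1}^4\|H_i\|_\infty.
\end{equation}
The letters $G_1,\dots,G_4$ denote independent $N\times k$ Gaussian matrices, and $\E_i$ is the expectation over $G_i$ alone.

\subsection{The case of four independent Gaussian matrices}

The estimate \eqref{eq:multi} alone gives the order $N^2$. The next proposition gains the factor $\sqrt{k/N}$.

\begin{proposition}\label{prop:four}
We have $\E\,\big\|T[G_1,G_2,G_3,G_4]\big\|\lesssim\sqrt k\,N^{3/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We first separate singular values from singular vectors. Let $\mathcal A$ be the unit ball of $\Sc_\tau^k$ and let $\mathcal B$ be its polar with respect to $\langle\cdot,\cdot\rangle$. Both sets are invariant under left and right multiplication by $\mathcal U_k$. Let $\mathcal D$ and $\mathcal D'$ be the sets of real diagonal matrices in $\mathcal A$ and $\mathcal B$, respectively. They are symmetric convex bodies in a real space of dimension $k$. Put
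\[
F(H_1,H_2,H_3,H_4;D,D'):=\big\langle T[H_1,H_2,H_3,H_4](D),D'\big\rangle.
\]
By the singular value decomposition, the elements of $\mathcal A$ and $\mathcal B$ are exactly the matrices $A=O_1DO_2^*$ and $B=O_3D'O_4^*$ with $O_i\in\mathcal U_k$, $D\in\mathcal D$, and $D'\in\mathcal D'$. For these,
\[
\big\langle T[G_1,G_2,G_3,G_4](A),B\big\rangle=F(G_1O_1,G_2O_2,G_3O_3,G_4O_4;D,D').
\]
For $0\le j\le4$, let $Z_j$ be the supremum of the right-hand side over $D\in\mathcal D$, $D'\in\mathcal D'$, and $O_i\in\mathcal U_k$, subject to $O_1=\dots=O_j=I_k$. In particular, $Z_0=\|T[G_1,G_2,G_3,G_4]\|$. We also put $L_j:=\prod_{i\ne j}\|G_i\|_\infty$, so that $\E L_j\le64N^{3/2}$ by \eqref{eq:gnorm} and independence.

\vskip1mm\noindent\emph{Step 2.} We remove the rotations one at a time. Let $1\le j\le4$ and fix the matrices $G_i$ with $i\ne j$. Set $O_i=I_k$ for $i<j$. For each choice of $D$, $D'$, and $(O_i)_{i>j}$, insert $G_iO_i$ as the $i$-th argument of $F$ for all $i\ne j$. As a function of the remaining argument $H_j$, the result is $\R$-linear, so it equals $\langle H_j,M\rangle$ for some $M\in\K^{N\times k}$. By \eqref{eq:multi} and \eqref{eq:dual},
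\begin{equation}\label{eq:M}
\|M\|_2\le\|M\|_1\le L_j.
\end{equation}
The set $\mathcal M$ of all these matrices is compact and does not depend on $G_j$. By definition,
\[
Z_{j-1}=\sup_{M\in\mathcal M,\;O\in\mathcal U_k}\langle G_jO,M\rangle\qquad\text{and}\qquad Z_j=\sup_{M\in\mathcal M}\langle G_j,M\rangle.
\]
We apply Lemma \ref{lem:orbit} and then integrate over the other three matrices. This gives
\begin{equation}\label{eq:rec}
\E Z_{j-1}\le4\,\E Z_j+384\sqrt k\,N^{3/2}.
\end{equation}

\vskip1mm\noindent\emph{Step 3.} It remains to bound $Z_4$, which is the supremum of a bilinear form over $\mathcal D\times\mathcal D'$. By the usual volume argument, each of $\mathcal D$ and $\mathcal D'$ contains a $\frac14$-net with respect to its own norm with at most $9^k$ elements. By bilinearity, $Z_4$ is at most $Z_4/2$ plus the maximum of the form over the product of the two nets.

Fix $G_1,G_2,G_3$. By \eqref{eq:M}, each of the at most $81^k$ values in this maximum is a centered Gaussian variable with standard deviation at most $L_4$. Therefore
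\[
\E_4Z_4\le2L_4\sqrt{2\log 81^k}\le6\sqrt k\,L_4,
\]
and $\E Z_4\le384\sqrt k\,N^{3/2}$. Four applications of \eqref{eq:rec} finish the proof.
\end{proof}

\subsection{The case of two Gaussian matrices}

We now use the same matrices for the embedding and for the compression. The normalized trace appears as the expectation.

\begin{proposition}\label{prop:two}
Let $\Psi:=(dN)^{-2}\,T[G_1,G_2,G_1,G_2]$. Then $\E\|\Psi-\lambda\id\|\lesssim\sqrt{k/N}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We compute the partial expectations. Write $T(X)_{a'b'}=\sum_{a,b}t_{a'b',ab}X_{ab}$ and define $R,R'\in\K^{N\times N}$ by
\[
R_{a'a}:=\frac1N\sum_{b=1}^Nt_{a'b,ab},\qquad R'_{bb'}:=\frac1N\sum_{a=1}^Nt_{ab',ab}.
\]
Then $\tr R=\tr R'=N\lambda$. For a column vector $x$ and a row vector $y$,
\[
Rx=\frac1N\sum_bT(xe_b^*)e_b,\qquad yR'=\frac1N\sum_ae_a^*T(e_ay).
\]
The matrices $xe_b^*$ and $e_ay$ have rank at most one, so \eqref{eq:ideal} gives $\|R\|_\infty\le1$ and $\|R'\|_\infty\le1$. By \eqref{eq:cov}, for $X\in\K^{N\times k}$ and $Y\in\K^{k\times N}$,
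\[
\E\,T(XG_2^*)\,G_2=dN\,RX,\qquad \E\,G_1^*\,T(G_1Y)=dN\,YR'.
\]
Consequently,
\[
(\E_2\Psi)(A)=\frac{G_1^*RG_1}{dN}\,A,\qquad(\E_1\Psi)(A)=A\,\frac{G_2^*R'G_2}{dN},\qquad\E\Psi=\lambda\id.
\]
From \eqref{eq:ideal} and Lemma \ref{lem:one}, we obtain
\begin{equation}\label{eq:partial}
\E\|\E_1\Psi-\lambda\id\|+\E\|\E_2\Psi-\lambda\id\|\le64\sqrt{k/N}.
\end{equation}

\vskip1mm\noindent\emph{Step 2.} Let $\Psi_0:=\Psi-\E_1\Psi-\E_2\Psi+\E\Psi$. For fixed $G_2$, we apply Lemma \ref{lem:dec} to the bilinear map
\[
(H,H')\mapsto T[H,G_2,H',G_2]-\E_2T[H,G_2,H',G_2].
\]
Then, for fixed $G_1$ and $G_3$, we apply it to $(H,H')\mapsto T[G_1,H,G_3,H']$. This gives
\begin{align*}
(dN)^2\,\E\|\Psi_0\|&\le2\,\E\big\|T[G_1,G_2,G_3,G_2]-\E_2T[G_1,G_2,G_3,G_2]\big\|\\
&\le4\,\E\big\|T[G_1,G_2,G_3,G_4]\big\|.
\end{align*}
By Proposition \ref{prop:four}, $\E\|\Psi_0\|\lesssim\sqrt{k/N}$. Since
\[
\Psi-\lambda\id=\Psi_0+(\E_1\Psi-\lambda\id)+(\E_2\Psi-\lambda\id),
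\]
the claim follows from \eqref{eq:partial}.
\end{proof}

\subsection{The case of two frames}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Upper bound.} By homogeneity, we may assume that $\|T\|\le1$. Put $W_i:=G_i/\sqrt{dN}$ for $i=1,2$, so that $\Psi=T[W_1,W_2,W_1,W_2]$. Let $W_1=U|W_1|$ and $W_2=V|W_2|$ be the polar decompositions. By rotation invariance, $U$ and $V$ are independent uniform $k$-frames. Define
\[
\sigma_i:=\big\||W_i|-I_k\big\|_\infty,\qquad\Delta_i:=\|W_i^*W_i-I_k\|_\infty.
\]
Lemma \ref{lem:one} with $R=I_N$ gives $\E\Delta_i\le32\sqrt{k/N}$. For $s\ge0$, both $|s-1|$ and $|s-1|^2$ are at most $|s^2-1|$. Hence $2\sigma_i+\sigma_i^2\le3\Delta_i$. We also have $\|W_i\|_\infty\le1+\sigma_i$ and $\|W_i\|_\infty^2\le1+\Delta_i$.

We now replace the two occurrences of $W_1$ in $\Psi$ by $U$, and then the two occurrences of $W_2$ by $V$. Since $\|W_1-U\|_\infty=\sigma_1$ and $\|W_2-V\|_\infty=\sigma_2$, multilinearity and \eqref{eq:multi} yield
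\[
\|\Psi-T_{U,V}\|\le\sigma_1(2+\sigma_1)\|W_2\|_\infty^2+\sigma_2(2+\sigma_2)\le3\Delta_1(1+\Delta_2)+3\Delta_2.
\]
By independence, the right-hand side has expectation $\lesssim\sqrt{k/N}$. Together with Proposition \ref{prop:two}, this proves the upper bound.

\vskip1mm\noindent\emph{Lower bound.} Let $N$ be even and $k\ge2$. Let $R$ be a diagonal matrix with $N/2$ entries equal to $1$ and $N/2$ entries equal to $-1$, and put $T(X):=RX$. Then $\|T\|=1$, $\lambda(T)=0$, and $T_{U,V}(A)=U^*RUA$. Testing on matrices of rank one, we see that $\|T_{U,V}\|$ is at least the Euclidean norm of $U^*Ru$, where $u$ is the first column of $U$.

Condition on $u$ and write $Ru=\alpha u+\beta w$, with a unit vector $w\perp u$ and $|\alpha|^2+|\beta|^2=1$. The other columns of $U$ span a uniform $(k-1)$-dimensional subspace of $u^\perp$. If $\xi\le1$ is the length of the projection of $w$ onto this subspace, then
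\[
\|U^*Ru\|_2=(|\alpha|^2+|\beta|^2\xi^2)^{1/2}\ge\xi.
\]
Let $g$ be a Gaussian vector in $\K^{N-1}$ and let $g'$ consist of its first $k-1$ coordinates. Then $\xi$ has the distribution of $\|g'\|_2/\|g\|_2$, and this ratio is independent of $\|g\|_2$. Thus
\[
\E\xi=\frac{\E\|g'\|_2}{\E\|g\|_2}\ge\sqrt{\frac2\pi}\,\sqrt{\frac{k-1}{N-1}}\ge\sqrt{\frac k{\pi N}}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:sub}
Theorem \ref{thm:A} has no analogue for submatrices, even on $\Sc_2^N$. Let $k\ge2\log_2N+2$. A random $N\times N$ matrix of signs has a constant $k\times k$ submatrix with probability at most $N^{2k}2^{1-k^2}<1$; this is Erd\H os's counting argument. Choose a sign matrix without such a submatrix. Entrywise multiplication by it is an isometry of $\Sc_2^N$. Its compression to any $k\times k$ submatrix has both $1$ and $-1$ as eigenvalues, and is therefore at distance at least $1$ from every multiple of the identity.
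\end{rmk}

\section{Factorization of the identity}\label{sec:factor}

\subsection{The case of large trace}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $C$ be the constant from Theorem \ref{thm:A}. We prove the first part with $c$ replaced by $1/(4C^2)$, and the theorem then holds with $c:=1/(16C^2)$.

\vskip1mm\noindent\emph{Step 1.} Write $\lambda=\lambda(T)$ and note that $|\lambda|\le\|T\|$. If $k\le\eta^2|\lambda|^2N/(4C^2\|T\|^2)$, then $k\le N$, and Theorem \ref{thm:A} provides frames $U,V$ with $\|T_{U,V}-\lambda\id\|\le\eta|\lambda|/2$. By the Neumann series, $T_{U,V}$ is invertible and
\[
\|T_{U,V}^{-1}\|\le\frac1{(1-\eta/2)|\lambda|}\le\frac{1+\eta}{|\lambda|}.
\]
Put $J(A):=UAV^*$ and $Q(X):=T_{U,V}^{-1}(U^*XV)$. Then $QTJ=\id$, $\|J\|=1$, and $\|Q\|\le(1+\eta)/|\lambda|$.

\vskip1mm\noindent\emph{Step 2.} We have $\lambda(T)+\lambda(\id-T)=1$. So one of the two operators has normalized trace of modulus at least $1/2$. Both have norm at most $1+\|T\|$, and Step 1 gives the second part.

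\vskip1mm\noindent\emph{Step 3.} Let $P$ be a projection onto $E$ with $\|P\|\le K$. Then $\lambda(P)=N^{-2}\dim E\ge\alpha$. Step 1 with $\eta=1$ gives $QPJ=\id$ with $\|J\|=1$ and $\|Q\|\le2/\alpha$. The operator $PJ$ maps $\Sc_\tau^k$ onto a subspace of $E$ and has norm at most $K$. Its inverse is the restriction of $Q$ to this subspace. Finally, $PJQ$ is a projection onto this subspace of norm at most $2K/\alpha$.
\end{proof}

\subsection{The case of large diagonal}

Let $T$ and $m=(m_{ij})$ be as in Theorem \ref{thm:C}, and let $S_m$ denote entrywise multiplication by $m$. If $D,D'$ are independent diagonal matrices of independent random signs, then
\[
S_m(X)=\E\,D\,T(DXD')\,D'.
\]
Entrywise conjugation preserves singular values, so $S_m$ and $S_{\overline m}$ have the same norm in every unitary ideal. Therefore
\begin{equation}\label{eq:schur}
\|S_{\overline m}\|=\|S_m\|\le\Gamma,\qquad\text{and in particular}\qquad|m_{ij}|\le\Gamma.
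\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1.} We start with an arbitrary norm $\tau$. The operator $TS_{\overline m}$ has norm at most $\Gamma^2$, and $\lambda(TS_{\overline m})=N^{-2}\sum_{i,j}|m_{ij}|^2\ge\delta^2$. The first part of Theorem \ref{thm:B} gives $\id=Q\,T\,(S_{\overline m}J)$, and \eqref{eq:schur} yields the constant claimed in the second part.

\vskip1mm\noindent\emph{Step 2.} Next we prove the first part for $p=2$. Entrywise multiplication by $(\overline{m_{ij}}/|m_{ij}|)$ is an isometry of $\Sc_2^N$. Its composition with $T$ has normalized trace at least $\delta$, so Theorem \ref{thm:B} applies directly.

\vskip1mm\noindent\emph{Step 3.} Now let $p\ne2$. We show that a fixed proportion of the rows of $m$ are close to each other. Let $p^*$ be the conjugate exponent and $r:=\min\{p,p^*\}\in[1,2)$. The adjoint of $S_m$ is $S_{\overline m}$, so by \eqref{eq:schur} and duality $S_m$ has norm at most $\Gamma$ on $\Sc_r^N$. Applying it to the matrix of all ones, whose norm is $N$, we get $\|m\|_r\le\Gamma N$.

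Put $\gamma:=\eta\delta/20$, and let $\rho$ be the least positive integer with $\Gamma^2\rho^{-(2-r)/r}\le\gamma^2$. Since $s_l(m)\le\Gamma N\rho^{-1/r}$ for $l>\rho$,
\[
\sum_{l>\rho}s_l(m)^2\le\big(\Gamma N\rho^{-1/r}\big)^{2-r}(\Gamma N)^r\le\gamma^2N^2.
\]
We measure the rows of $m$ in the normalized norm $(N^{-1}\sum_j|x_j|^2)^{1/2}$. By the last estimate and the singular value decomposition, there is a subspace of $\K^N$ of dimension at most $\rho$ from which the rows have mean squared distance at most $\gamma^2$. Hence at least $N/2$ rows are within $\sqrt2\gamma$ of this subspace.

The projections of these rows lie in a ball of radius $\Gamma$ in a real space of dimension at most $2\rho$. This ball is covered by at most $\Lambda:=(1+2\Gamma/\gamma)^{2\rho}$ balls of radius $\gamma$. So there is a set $\mathcal I$ of $n\ge N/(2\Lambda)$ rows whose mutual distances are at most $(2+2\sqrt2)\gamma\le5\gamma$. Note that $\Lambda$ depends only on $p$, $\eta$, and $\Gamma/\delta$.

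\vskip1mm\noindent\emph{Step 4.} On these rows, the signs can be corrected by an isometry. Fix $i_0\in\mathcal I$ and put $\theta_j:=\overline{m_{i_0j}}/|m_{i_0j}|$. By the Cauchy--Schwarz inequality, for every $i\in\mathcal I$,
\[
\frac1N\sum_{j=1}^N\Rea(m_{ij}\theta_j)\ge\frac1N\sum_{j=1}^N|m_{i_0j}|-5\gamma\ge\Big(1-\frac\eta4\Big)\delta.
\]
Averaging over all sets of $n$ columns, we find such a set $\mathcal J$ for which the mean of $\Rea(m_{ij}\theta_j)$ over $\mathcal I\times\mathcal J$ is at least $(1-\eta/4)\delta$.

Let $J_0\colon\Sc_p^n\to\Sc_p^N$ place a matrix in the positions $\mathcal I\times\mathcal J$ and then multiply the $j$-th column by $\theta_j$. Let $Q_0\colon\Sc_p^N\to\Sc_p^n$ be the restriction to $\mathcal I\times\mathcal J$. Both maps are contractions. The operator $T':=Q_0TJ_0$ has the diagonal entries $m_{ij}\theta_j$, and so
\[
\|T'\|\le\Gamma,\qquad|\lambda(T')|\ge\Big(1-\frac\eta4\Big)\delta\ge\frac{3\delta}4.
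\]
We apply the first part of Theorem \ref{thm:B} to $T'$, with $\eta/2$ in place of $\eta$. For all
\[
k\le c\,\Big(\frac{3\eta\delta}{8\Gamma}\Big)^2\frac N{2\Lambda},
\]
the identity of $\Sc_p^k$ factors through $T'$, and hence through $T$, with constant
\[
\frac{1+\eta/2}{(1-\eta/4)\,\delta}\le\frac{1+\eta}\delta.\qedhere
\]
\end{proof}

\begin{rmk}
Step 3 is the only place where we need the norm to be a Schatten norm, and it is the source of the dependence of $c_1$ on $p$. We do not know whether the constant $(1+\eta)/\delta$ can be reached for all symmetric norms with a proportion that is independent of the norm. If the numbers $m_{ij}$ are positive, this follows at once from Theorem \ref{thm:B}.
\end{rmk}

\end{document}
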